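\documentclass[sn-mathphys-num]{sn-jnl}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[title]{appendix}

\theoremstyle{thmstyleone}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Chaos for the Ziegler Pendulum]{Melnikov Method and Chaos for the Generalized Ziegler Pendulum with a Constant Follower Force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We prove that the undamped generalized Ziegler pendulum is chaotic under a follower force of constant size. Suppose that the center of mass of the lower rod is not at its hinge. Then, for every load and every sufficiently weak spring at the pivot, the system has transverse homoclinic orbits and positive topological entropy, and it does not have two independent analytic first integrals. Under an explicit inequality on the masses and lengths, the same holds for all loads and all positive spring constants. This covers the classical pendulum with equal rods. The proof combines a Melnikov integral, computed in closed form on the separatrices created by the centrifugal force, with a variational analysis of the instants at which the angular momentum changes sign. The equations of motion are not truncated and the force is not assumed to be small. In the appendix, we prove the criterion that turns these estimates into homoclinic orbits and non-integrability.}

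\keywords{double pendulum; follower force; Melnikov integral; homoclinic intersections; reversible systems; topological entropy; non-integrability}

\pacs[MSC Classification]{70K44, 70K55, 37C29, 34E15}

\maketitle

\section{Introduction}
The Poincar\'e--Melnikov method \cite{Melnikov} measures the splitting of separatrices in a perturbed system, and it is a common analytical route to a proof of chaotic motion. It has been applied to the double pendulum in a gravitational field \cite{Dullin}, and it has a version for systems with slowly varying parameters \cite{Robinson}. The Ziegler pendulum \cite{Ziegler}, a double pendulum with torsional springs and a follower force, is a harder case, since it is autonomous and does not conserve energy. Its damped version has been investigated numerically \cite{Thomsen}, and the integrability of the undamped one was raised as a problem by Kozlov \cite{Kozlov}.

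The generalized pendulum considered here is due to Polekhin \cite{Polekhin}. In the absence of the spring at the pivot, he found two integrable cases and persistent families of periodic solutions; his evidence for chaos is numerical. Disca and Coscia studied several variants in \cite{Disca1} and applied the Melnikov method in \cite{Disca2}, again without the spring at the pivot. For a constant force they obtain two vanishing Melnikov integrals and leave the problem open. Their predictions of chaos concern a time-periodic force. To our knowledge, neither chaos nor non-integrability has been proved for the undamped pendulum with a constant force. The aim of this work is to prove both.

Without an energy integral, the Smale--Birkhoff theorem does not apply directly, because the relevant periodic orbits come in families and nearby orbits may drift along them. We recall the substitute found by Homburg, Lamb and Turaev \cite{HLT}, following \cite{HL}. Consider a smooth flow in $\mathbb{R}^4$ that is reversed by an involution with a two-dimensional set of fixed points. An orbit is \emph{symmetric} if the involution maps it to itself. Suppose that there is a one-parameter family of symmetric periodic orbits of \emph{saddle type}, that is, with multipliers $1,1,\Lambda,\Lambda^{-1}$ and $|\Lambda|>1$. An orbit homoclinic to one of them is \emph{strongly transverse} if, along it, the strong unstable manifold of the periodic orbit is transverse to the stable manifold of the whole family, and the same holds with stable and unstable exchanged. By Theorem 1 of \cite{HLT}, a strongly transverse symmetric homoclinic orbit implies positive topological entropy on a compact invariant set.

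We use the notation of \cite{Disca2}. A massless rod $OA$ of length $l_2$ turns about the fixed pivot $O$. A second massless rod $BC$ is hinged at $A$, with $\overline{BA}=l_1$ and $\overline{AC}=l_3$. The points $A,B,C$ carry masses $m_A,m_B,m_C$, a force of constant size $F$ acts along $BC$, and there is no gravity or friction. The relative angle $\varphi_1\in\mathbb{R}$ and the angle $\varphi_2\in\mathbb{R}$ of $OA$ are restrained by springs with constants $k_1,k_2$. The motion obeys
\beq\label{motion}
\frac{d}{dt}\frac{\partial L}{\partial\dot\varphi_1}-\frac{\partial L}{\partial\varphi_1}=0,\qquad
\frac{d}{dt}\frac{\partial L}{\partial\dot\varphi_2}-\frac{\partial L}{\partial\varphi_2}=-Fl_2\sin\varphi_1,
\eeq
where
\beq
\begin{split}
&2L=A_{11}\dot\varphi_1^2+2A_{12}\dot\varphi_1\dot\varphi_2+A_{22}\dot\varphi_2^2-k_1\varphi_1^2-k_2\varphi_2^2,\\
&A_{11}=m_Bl_1^2+m_Cl_3^2,\qquad A_{12}=A_{11}-\Delta l_2\cos\varphi_1,\\
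&A_{22}=A_{11}+Ml_2^2-2\Delta l_2\cos\varphi_1,
\end{split}
\eeq
with $M=m_A+m_B+m_C$ and $\Delta=m_Bl_1-m_Cl_3$. The convention of \cite{Polekhin} differs by the sign of $\Delta$. The system is reversed by the involution $R$ that changes the sign of both velocities. The kinetic energy is positive definite exactly when $\Delta^2<A_{11}M$, which holds for $m_A>0$ by the Cauchy--Schwarz inequality. The Duffing approximation of \cite{Disca2} requires the opposite inequality, and we shall not use it.

Put $I=A_{11}$, $J=Ml_2^2$, $\delta=|\Delta|l_2$ and
\beq\label{functions}
\begin{aligned}
B(\varphi)&=I+J-2\delta\cos\varphi, & c(\varphi)&=\frac{I-\delta\cos\varphi}{B(\varphi)},\\
m(\varphi)&=\frac{IJ-\delta^2\cos^2\varphi}{B(\varphi)}, & W(\varphi)&=\frac1{2B_0}-\frac1{2B(\varphi)},
\end{aligned}
\eeq
where $B_0=B(0)$. Two numbers, which depend only on the masses and lengths, govern the problem:
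\beq\label{ckappa}
\bar c=\frac1{2\pi}\int_0^{2\pi}c\,d\varphi,\qquad \kappa=\frac1{2\pi}\int_0^{2\pi}\sqrt{2mW}\,d\varphi .
\eeq

\begin{theo}\label{main}
Let $0<\Delta^2<A_{11}M$, $k_1>0$ and $F\in\mathbb{R}$. There is $k_2^*\in(0,+\infty]$ such that, for every $0<k_2<k_2^*$, the system \eqref{motion} has the following properties.
\begin{itemize}
\item[(i)] There is a one-parameter family of symmetric periodic orbits of saddle type, each with a strongly transverse symmetric homoclinic orbit.
\item[(ii)] The flow has positive topological entropy on a compact invariant set.
\item[(iii)] Any two real-analytic first integrals on $\mathbb{R}^4$ are functionally dependent.
\end{itemize}
If $\bar c<\kappa$, then one can take $k_2^*=+\infty$, and the orbits in (i) and (ii) exist at arbitrarily high energies. The inequality $\bar c<\kappa$ holds whenever $|\Delta|l_2\ge A_{11}$.
\end{theo}

The last condition is satisfied by every ordinary double pendulum ($m_C=0$, $m_A,m_B>0$) with $l_1\le l_2$. In particular, the classical pendulum with equal rods is chaotic for every load, below as well as above the flutter threshold. Statement (iii) excludes integrability in the sense of Jacobi by global analytic integrals.

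The paper is organized as follows. In Section \ref{sec_sep} we rescale the equations for large swings of the upper rod and find their separatrices. These degenerate at the ends of each swing, which are studied in Section \ref{sec_turn}. In Section \ref{sec_mel} we compute the Melnikov integral for the middle part of a swing. Theorem \ref{main} is proved in Section \ref{sec_chaos}, and Section \ref{sec_concl} contains the conclusions. The appendix gives the proof of Proposition \ref{prop_crit}.

We adopt the following conventions.
\begin{itemize}
\item The symbols $\gamma,\gamma_1,\gamma_2$ denote positive constants that may change from one argument to another.
\item A small number $d$ fixes the size of the cross sections. Constants in $O(\cdot)$ do not depend on $d$ or on the other small parameters, while $o(1)$ refers to limits taken with $d$ fixed.
\item Lipschitz constants refer to the maximum norm.
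\end{itemize}

\section{Separatrices for Large Swings}\label{sec_sep}
Choose an angle $\varphi_0$ at which $A_{22}$ is minimal, so that $\varphi_0\in2\pi\mathbb{Z}$ if $\Delta>0$ and $\varphi_0\in\pi+2\pi\mathbb{Z}$ if $\Delta<0$. Put $\varphi=\varphi_1-\varphi_0$ and $f=Fl_2\,\mathrm{sign}\,\Delta$. The kinetic energy is $\frac12m\dot\varphi^2+\frac12B(\dot\varphi_2+c\dot\varphi)^2$, and the angular momentum is $K=B(\dot\varphi_2+c\dot\varphi)$. We introduce
\[
x=\int_0^\varphi\sqrt m\,d\varphi,\qquad \ell=\int_0^{2\pi}\sqrt m\,d\varphi,\qquad C=\int_0^\varphi c\,d\varphi ,
\]
regard functions of $\varphi$ as functions of $x$, and denote their derivatives by subscripts. Then \eqref{motion} becomes
\beq\label{reduced}
\ddot x=K^2W_x-(k_1\varphi_1+c\dot K)\varphi_x,\qquad \dot K=-k_2\varphi_2-f\sin\varphi,\qquad \frac{d}{dt}(\varphi_2+C)=\frac KB .
\eeq
The function $W\ge0$ is even and $\ell$-periodic. It vanishes only at the points $x=n\ell$, which we call \emph{sites}, and $\lambda^2:=W_{xx}(0)>0$. Also $\kappa>0$. Since $c=\frac12+\frac{I-J}{2B}$, we have
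\beq\label{cbar}
\bar c=\frac12-\frac{J-I}{2\sqrt{(J-I)^2+4(IJ-\delta^2)}}\in(0,1).
\eeq

Let $\eta>0$. We consider swings in which the torque $k_2\varphi_2$ has amplitude close to $1/\eta$, and we set
\beq\label{scaling}
\begin{gathered}
t=\sqrt\eta\,\tilde t,\qquad y=\sqrt\eta\,K,\qquad \vartheta=\eta k_2(\varphi_2+C),\\
\Omega^2=\frac{\eta k_2}{B_0},\qquad k=\eta k_1,\qquad \mu=\eta f,\qquad \beta_n=k(\varphi_0+2\pi n).
\end{gathered}
\eeq
With $g=\Omega^2B_0C-\mu\sin\varphi$ and $p=dx/d\tilde t$, the equations are
\beq\label{scaled}
\begin{gathered}
\frac{dp}{d\tilde t}=y^2W_x+\big[(\vartheta-g)c-\beta_0-k\varphi\big]\varphi_x,\\
\frac{dy}{d\tilde t}=-\vartheta+g,\qquad \frac{d\vartheta}{d\tilde t}=\Omega^2y(1-2B_0W).
\end{gathered}
\eeq
Finally, we put $\vartheta=\rho\cos\alpha$, $\Omega y=-\rho\sin\alpha$, and take $\tau=\alpha/\Omega$ as the independent variable. Denoting $d/d\tau$ by a prime, we obtain
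\beq\label{polar}
\begin{cases}
\nu x'=p,\\
\nu p'=\Omega^{-2}\rho^2\sin^2\alpha\;W_x+\big[(\rho\cos\alpha-g)c-\beta_0-k\varphi\big]\varphi_x,\\
\nu\rho'=\Omega\sin\alpha\,(2B_0\rho W\cos\alpha-g),
\end{cases}
\eeq
where
\[
\nu=\frac{d\tau}{d\tilde t}=1-2B_0W\sin^2\alpha-\frac{g\cos\alpha}{\rho}.
\]
No approximation has been made. Since $\max 2B_0W<1$, we have $\nu>0$ when $\rho$ is near $1$ and $g$ is small.

We shall use three symmetries of \eqref{polar}.
\begin{itemize}
\item The reversor acts by $R(x,p,\rho,\alpha)=(x,-p,\rho,-\alpha)$.
\item The reflection $(x,p,\rho,\alpha)\mapsto(-x,-p,\rho,\alpha+\pi)$ changes $\beta_0$ into $-\beta_0$.
\item Moving the origin of $x$ to the site $n$ replaces $\beta_0$ by $\beta_n$ and adds $2\pi n\bar cB_0\Omega^2$ to $g$.
\end{itemize}

Put $P=\Omega p$. As $\Omega\to0$, the variables $\rho,\alpha$ are frozen on the time scale of $(x,P)$. The sites are then saddles, joined by the separatrices
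\beq\label{separatrix}
P=\pm\rho\,|\sin\alpha|\sqrt{2W(x)} .
\eeq
This description fails at the \emph{turning points} $\alpha\in\pi\mathbb{Z}$, where the angular momentum vanishes.

\section{Passage Through the Turning Points}\label{sec_turn}

\subsection{The Limit Equation}
For bounded $\tau$, $\rho=1$, $\beta_0=\beta$ and $\Omega,k,\mu\to0$, the system \eqref{polar} reduces to
\beq\label{limit}
X''=\tau^2W_x(X)+G_x(X),\qquad G=C-\beta\varphi .
\eeq
We need a non-degenerate solution that starts at rest and tends to a site. Non-degeneracy will follow from the concavity of the minimal action in $\beta$, an idea familiar from the theory of generic minimizers \cite{Mane}.

\begin{prop}\label{prop_limit}
There is a set $\mathcal G$ of full measure in $(\bar c-\kappa,\bar c+\kappa)$ with the following property. For $\beta\in\mathcal G$, Equation \eqref{limit} has a solution on $[0,\infty)$ with $X'(0)=0$ and $X(\infty)=0$, such that the form
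\[
\mathcal Q[v]=\int_0^\infty(v'^2+Qv^2)\,d\tau,\qquad Q=\tau^2W_{xx}(X)+G_{xx}(X),
\]
is positive definite on $\{v: v',\,(1+\tau)v\in L^2(0,\infty)\}$.
\end{prop}

\begin{proof}
Let $\Phi(x)=\int_0^x\sqrt{2W}\,dx$. Over one period, $\Phi$ increases by $2\pi\kappa$ and $G$ by $2\pi(\bar c-\beta)$. Hence $G-(\bar c-\beta)\Phi/\kappa$ is periodic and vanishes at the sites, so that
\[
|G|\le q_0|\Phi|+\gamma\sqrt W,\qquad q_0=|\bar c-\beta|/\kappa<1 .
\]
Put $E_T[x]=\int_T^\infty(\frac12x'^2+\tau^2W(x))\,d\tau$. Let $\mathcal X$ be the class of $x\in H^1_{\rm loc}[0,\infty)$ with $E_0[x]<\infty$ and $x(\infty)=0$. For $x\in\mathcal X$, Fubini's theorem gives
\beq\label{L1}
\int_T^\infty|\Phi(x)|\,d\tau\le\int_T^\infty(\tau-T)\sqrt{2W(x)}\,|x'|\,d\tau\le E_T[x].
\eeq
Fix $q_1\in(q_0,1)$. Since $W$ is bounded, $\gamma\sqrt W\le(q_1-q_0)\tau^2W+\gamma_1(1+\tau)^{-2}$. Therefore
\beq\label{tail}
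\int_T^\infty\Big(\frac12x'^2+\tau^2W(x)+G(x)\Big)d\tau\ge(1-q_1)E_T[x]-\frac{\gamma_1}{1+T}.
\eeq

Let $\mathcal A_\beta[x]$ be the left-hand side for $T=0$. Along a minimizing sequence, $E_0$ and $\|\Phi(x)\|_{L^1}$ are bounded. A subsequence then converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a function $X$ with $E_0[X]<\infty$ and $\Phi(X)\in L^1$. The function $\Phi(X)$ has finite variation on $[1,\infty)$, so it tends to $0$ and $X\in\mathcal X$. Lower semicontinuity on $[0,T]$, together with \eqref{tail} and $T\to\infty$, shows that $X$ is a minimizer. It solves \eqref{limit} with $X'(0)=0$.

Since $\mathcal A_\beta[x]$ is affine in $\beta$, the minimum $\mathcal S(\beta)$ is concave. Let $\mathcal G$ be the set where $\mathcal S$ has a second-order Taylor expansion; it has full measure. For $\beta\in\mathcal G$ we have $\frac{d\mathcal S}{d\beta}=-\int\varphi(X)\,d\tau$, and there is $\gamma_2>0$ such that
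\[
\mathcal S(\beta)+\frac{d\mathcal S}{d\beta}\,b-\gamma_2b^2\le\mathcal S(\beta+b)\le\mathcal A_{\beta+b}[X+av]
\]
for small $b$, all $a$, and all $v\in H^1$ with bounded support. Put $N=\int\varphi_x(X)v\,d\tau$ and $b=aN/(2\gamma_2)$. Expanding to second order in $a$, we get
\beq\label{second}
\mathcal Q[v]\ge N^2/(2\gamma_2).
\eeq
The domain of $\mathcal Q$ embeds in $L^1$, so \eqref{second} extends to it by density. Since $Q/\tau^2\to\lambda^2$, the associated Neumann operator has discrete spectrum and a positive ground state. For this state $N>0$, because $\varphi_x>0$. The lowest eigenvalue is therefore positive.
\end{proof}

Fix $\beta\in\mathcal G$. From $X\to0$ and $X''=o(\tau^2)$, interpolation on intervals of length $1/\tau$ gives $X'=o(\tau)$.

Let $\psi$ be the decaying solution of $\psi''=Q\psi$. It has no zeros, since otherwise $\mathcal Q$ would vanish on a truncation of $\psi$. Also $\mathcal Q[\psi]=-\psi(0)\psi'(0)$, so $\chi_0:=-\psi'(0)/\psi(0)>0$. Let $\chi_-=\psi'/\psi$, and let $\chi_+$ be the logarithmic derivative of the solution with initial data $(1,\chi_0)$. The Wronskian shows that this solution is positive and that $\chi_+>\chi_-$. By the standard asymptotics for second-order linear equations \cite[Ch.~XI]{Hartman},
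\beq\label{riccati}
\chi_\pm'+\chi_\pm^2=Q,\qquad \chi_\pm(0)=\pm\chi_0,\qquad \lim_{\tau\to\infty}\chi_\pm/\tau=\pm\lambda .
\eeq

\subsection{The Transition Map}
We describe transition maps in the cross form of Shilnikov \cite{Shilnikov}. Let $\Sigma,\bar\Sigma$ be cross sections with coordinates $(u,s,r)$ and $(\bar u,\bar s,\bar r)$. A \emph{link of size $\varepsilon$ on $[-L,L]^3$} is a triple of $C^1$ functions $U,S,Z$ of $(\bar u,s,r)\in[-L,L]^3$, whose values and Lipschitz constants are at most $\varepsilon$, such that the flow takes
\beq\label{link}
(U,\,s,\,r)\in\Sigma\qquad\text{to}\qquad(\bar u,\,S,\,r+Z)\in\bar\Sigma .
\eeq
For small $\varepsilon$, each of the following operations gives a link of size $O(\varepsilon)$, after decreasing $L$ by $O(\varepsilon)$.
\begin{itemize}
\item \emph{Composition.} The intermediate point solves $u_1=U_2(\bar u,s_1,r_1)$, $s_1=S_1(u_1,s,r)$, $r_1=r+Z_1(u_1,s,r)$.
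\item \emph{Reversal}, when $R$ acts as $(u,s,r)\mapsto(s,u,r)$. One solves $r=\bar r-Z(\bar u,s,r)$ for $r$.
\item \emph{A change of coordinates} that is $\varepsilon$-close to the identity in $C^1$. One solves for the old data $(\bar u,s,r)$ in terms of the new ones.
\end{itemize}
In each case the equations have a unique solution by the contraction principle.

Fix $\alpha_1\in(0,\pi/2)$, let $d$ be small, and put $h=d^{3/2}$. On all sections we take $r=(\rho-1)/h$. Near the site $n$, the other two coordinates are
\begin{align}
u,\,s&=\frac1d\Big(\chi_0\big(x-n\ell-X(0)\big)\pm p\Big) &&\text{on }\alpha=0,\label{coord0}\\
u,\,s&=\frac1d\Big(\lambda(x-n\ell)\pm\frac{P}{\sin\alpha_1}\Big) &&\text{on }|\sin\alpha|=\sin\alpha_1,\label{coord1}
\end{align}
with the upper sign for $u$. In both cases $R$ exchanges $u$ and $s$.

\begin{prop}\label{prop_turn}
Let $\beta\in\mathcal G$. Near the site $n$ there is a link on $[-2,2]^3$ from $\alpha=0$ to $\alpha=\alpha_1$, of size $O(\sqrt d)+o(1)$. Here $o(1)$ refers to the limit $\beta_n\to\beta$ and $k,\mu,\Omega,n\Omega^2\to0$.
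\end{prop}

\begin{proof}
By translation we may take $n=0$. On $[0,\tau_1]$, with $\tau_1=\alpha_1/\Omega$, we put
\[
w=1+\tau,\qquad \sigma=\frac{\sin\alpha}{\alpha}\in\Big[\frac2\pi,1\Big],\qquad \tilde\chi_\pm=\sigma\chi_\pm ,
\]
and we introduce the unknowns
\[
v=x-X,\qquad q=p-X',\qquad \xi=q-\tilde\chi_-v,\qquad \zeta=\tilde\chi_+v-q .
\]
We allow complex values in the domain
\beq\label{ball}
|\xi|,|\zeta|<\gamma_1dw,\qquad |\rho-1|<5h,
\eeq
where $\gamma_1$ is chosen below. By \eqref{riccati}, $\tilde\chi_+-\tilde\chi_-$ is comparable to $w$. Thus $v=O(d)$ and $q=O(dw)$.

The functions $\sin\alpha$, $1-\cos\alpha$ and $1-\sigma$ are bounded, and they tend to zero on bounded intervals of $\tau$. Their product with a fixed continuous function of $\tau$ that vanishes at infinity is therefore $o(1)$, uniformly on $[0,\tau_1]$. In particular, $\nu=1+O(d^2)+o(1)$. Subtracting \eqref{limit} from \eqref{polar}, we find
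\[
v'=q+w\big(O(d^2)+o(1)\big),\qquad q'=\tilde Qv+w^2\big(O(h)+o(1)\big),
\]
where $\tilde Q=\sigma^2\tau^2W_{xx}+G_{xx}-(1-\cos\alpha)C_{xx}$ is evaluated at $X$. Since $\sigma'=O(\Omega)$ and $Q-\chi_\pm^2=o(\tau^2)$, we also have
\[
\begin{split}
\tilde\chi_\pm'+\tilde\chi_\pm^2-\tilde Q={}&\sigma'\chi_\pm+(\sigma-\sigma^2)(Q-\chi_\pm^2)\\
&+(\sigma^2-1)G_{xx}+(1-\cos\alpha)C_{xx}=w^2o(1).
\end{split}
\]
The system thus takes the form
\beq\label{diag}
\xi'=-\tilde\chi_-\xi+R_1,\qquad \zeta'=-\tilde\chi_+\zeta+R_2,\qquad \rho'=R_3,
\eeq
with $R_{1,2}=w^2(O(h)+o(1))$. Moreover $|R_3|\le O(\Omega)(X^2+d^2+|g|)$, so that $\int_0^{\tau_1}|R_3|\,d\tau=O(d^2)+o(1)$.

We prescribe
\[
\xi(\tau_1)=d\,\bar u\,\frac{\sin\alpha_1}{\Omega},\qquad \zeta(0)=d\,s,\qquad \rho(0)=1+hr,
\]
with complex $|\bar u|,|s|,|r|<4$. We write \eqref{diag} in integral form, integrating the first equation backward and the other two forward. For $\tau_a\le\tau_b$, \eqref{riccati} gives
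\[
e^{\int_{\tau_a}^{\tau_b}\tilde\chi_-}+e^{-\int_{\tau_a}^{\tau_b}\tilde\chi_+}=O\Big(e^{-\gamma\int_{\tau_a}^{\tau_b}w}\Big),\qquad
\frac{w(\tau_b)}{w(\tau_a)}\le1+\int_{\tau_a}^{\tau_b}w .
\]
Hence the boundary terms are $O(dw)$, with a constant independent of $\gamma_1$, and each is $o(1)\,dw$ at the opposite endpoint. We take $\gamma_1$ equal to twice that constant. By the same bounds, the integrals of $R_1$ and $R_2$ contribute $w(O(h)+o(1))$.

Since $d^2\ll h\ll d$, the integral operator maps the ball of continuous functions defined by \eqref{ball} holomorphically into a set at positive distance from its boundary. By the Earle--Hamilton theorem \cite{EH} it has a unique fixed point. This point is holomorphic in $(\bar u,s,r)$, and real for real data. It satisfies
\[
\frac{\xi(0)}d,\qquad \frac{\Omega\,\zeta(\tau_1)}{d\sin\alpha_1},\qquad \frac{\rho(\tau_1)-\rho(0)}h\quad=\quad O(\sqrt d)+o(1).
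\]
Cauchy's inequalities give the same bound for the derivatives on $[-3,3]^3$. At $\tau=0$, the pair $(\xi,\zeta)/d$ equals \eqref{coord0}. At $\tau=\tau_1$, the pair $\Omega(\xi,\zeta)/(d\sin\alpha_1)$ differs from \eqref{coord1} by $o(1)$ in $C^1$. This proves the statement.
\end{proof}

Applying the reflection and then $R$, we also obtain a link from $\alpha=\pi-\alpha_1$ to $\alpha=\pi$ near the site $n$, provided that $-\beta_n$ is close to a point of $\mathcal G$. On the section $\alpha=\pi$ we use \eqref{coord0}, with $X$ replaced by the reflected solution.

\section{Melnikov Integral for a Constant Force}\label{sec_mel}
We now consider $\alpha_1/2\le\alpha\le\pi-\alpha_1/2$, with $\rho$ near $1$ and $\mu$ small. In the time $\theta=\alpha/\Omega^2$, \eqref{polar} is a smooth slow--fast system with small parameter $\Omega^2$, fast variables $(x,P)$ and slow variables $(\rho,\alpha)$. Each plane $x=n\ell$, $P=0$ is normally hyperbolic. We use two results of geometric singular perturbation theory.

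The first is Fenichel's normal form \cite{Fenichel,Jones}. Near each site there are coordinates $(\xi,\zeta,\varrho,\alpha)$, of any prescribed finite smoothness jointly with $\Omega^2$, in which
\beq\label{fenichel}
\frac{d\xi}{d\theta}=\Lambda_1\xi,\qquad \frac{d\zeta}{d\theta}=-\Lambda_2\zeta,\qquad \frac{d\varrho}{d\theta}=\Omega^2\big(H_0(\varrho,\alpha)+\xi\zeta H_1\big),
\eeq
with smooth coefficients and $\Lambda_{1,2}>0$. The variable $\alpha$ is left unchanged, since it is constant on the stable and unstable fibers. On the slow manifold $\xi=\zeta=0$, the quantities $x-n\ell$, $P$ and $g$ are $O(\Omega^2)$, so $H_0=O(\Omega^2)$. At $\Omega=0$ we have $\varrho=\rho$, and we normalize $\xi,\zeta$ so that their linear parts are $\lambda(x-n\ell)\pm P/(\rho\sin\alpha)$. On $\alpha=\alpha_1$ and $\alpha=\pi-\alpha_1$, the coordinates
\beq\label{coordF}
\big(\xi/d,\ \zeta/d,\ (\varrho-1)/h\big)
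\eeq
then differ from \eqref{coord1} by $O(d)+o(1)$ in $C^1$.

The second is Deng's lemma, in the form given by Schecter \cite{Schecter}. Let $\alpha_b-\alpha_a$ be bounded below by a positive constant, and prescribe $\varrho(\alpha_a)$ and small values of $\zeta(\alpha_a)$, $\xi(\alpha_b)$. Then \eqref{fenichel} has a unique solution near the slow manifold with these data. The values $\xi(\alpha_a)$, $\zeta(\alpha_b)$ and the deviation of $\varrho(\alpha_b)$ from the slow flow are exponentially small in $1/\Omega^2$. So are their first derivatives with respect to the data and to $\alpha_a,\alpha_b$. In our case,
\beq\label{deng}
\xi(\alpha_a),\ \zeta(\alpha_b)=O(e^{-\gamma/\Omega^2}),\qquad \varrho(\alpha_b)-\varrho(\alpha_a)=O(\Omega^2)\qquad\text{in }C^1 .
\eeq

Let us compute the splitting of the separatrix \eqref{separatrix} that goes from the site $n$ to the site $n-1$. As usual for slowly varying systems \cite{Robinson}, we measure it by an energy. Put $Y=\Omega y=-\rho\sin\alpha<0$ and
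\[
\mathcal E=\frac{P^2}2-Y^2W-\Omega^2V,\qquad V=\vartheta C+\mu\int_0^\varphi c\sin\varphi\,d\varphi-\beta_0\varphi-\frac k2\varphi^2 .
\]
In the time $\tilde\theta=\tilde t/\Omega$, \eqref{scaled} gives
\beq\label{energy}
\frac{d\mathcal E}{d\tilde\theta}=2\Omega^2Y(\vartheta+\mu\sin\varphi)W+O(\Omega^4).
\eeq
On the slow manifold of the site $n$ we have $\mathcal E=-\Omega^2V(n\ell)+O(\Omega^4)$. Every orbit in its stable or unstable manifold approaches an orbit of the slow manifold exponentially, and we integrate the difference of \eqref{energy} along these two orbits. On a section across the separatrix, at equal values of the slow variables, it follows that $\mathcal E^u-\mathcal E^s=\Omega^2\mathcal M_n+o(\Omega^2)$, where
\[
\mathcal M_n=V\big((n-1)\ell\big)-V(n\ell)+\int_{-\infty}^{+\infty}2Y(\vartheta+\mu\sin\varphi)W\,d\tilde\theta
\]
and the integral is taken along \eqref{separatrix}. The splitting is a smooth function of $\Omega^2$ and of the slow variables, so the remainder is $O(\Omega^4)$ in $C^1$.

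On the separatrix, $2YW\,d\tilde\theta=-\sqrt{2mW}\,|d\varphi|$. The terms containing $\mu$ vanish, because $c$ and $mW$ are even. The integral thus equals $-2\pi\kappa\vartheta$, and the difference of the values of $V$ equals $2\pi(\beta_n-\pi k-\bar c\vartheta)$. The Melnikov integral is therefore
\beq\label{Melnikov}
\mathcal M_n(\rho,\alpha)=2\pi\big[\beta_n-\pi k-(\bar c+\kappa)\rho\cos\alpha\big].
\eeq
It does not depend on the load, and all its zeros in $0<\alpha<\pi$ are simple.

\begin{prop}\label{prop_jump}
Fix $\hat\beta<(\bar c+\kappa)\cos\alpha_1$, and let $d$ be small. Let $n_+\ge n_-$, and suppose that $|\beta_n-\pi k|\le\hat\beta$ for $n_-<n\le n_+$. As $\Omega\to0$, there is a link on $[-2,2]^3$ of size $O(d)+o(1)$ from $\alpha=\alpha_1$ near the site $n_+$ to $\alpha=\pi-\alpha_1$ near the site $n_-$. The constant in $O(d)$ does not depend on $n_\pm$. If $n_\pm\in\{0,1\}$, the statement is uniform for bounded $\beta_0,k$ and small $\mu$.
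\end{prop}

\begin{proof}
Fix small $\xi_0,\zeta_0>0$. The flow along the separatrix defines a smooth map $(\zeta,\varrho,\alpha)\mapsto(\bar\xi,\bar\varrho,\bar\alpha)$ from $\{\xi=-\xi_0\}$ near the site $n$ to $\{\zeta=\zeta_0\}$ near the site $n-1$. It changes $(\varrho,\alpha)$ by $O(\Omega^2)$ in $C^1$. On the second section $\partial\mathcal E/\partial\xi\ne0$, so the computation above gives
\beq\label{global}
\bar\xi=\Omega^2\big(N_1\mathcal M_n(\varrho,\alpha)+O(\Omega^2)\big)+\zeta N_2,
\eeq
with smooth $N_1\ne0$ and $N_2$.

For $|\varrho-1|\le4h$, the zero $\alpha_n^*(\varrho)$ of $\mathcal M_n$ lies in a fixed compact subset of $(\alpha_1,\pi-\alpha_1)$. By \eqref{Melnikov}, it increases strictly as $n$ decreases. We look for an orbit that leaves the site $n$ at a phase $\alpha^{(n)}$ close to this zero, with $\varrho=\varrho^{(n)}$, for $n=n_+,\dots,n_-+1$. We prescribe $\zeta$ and $\varrho=\varrho_{\rm in}$ at $\alpha=\alpha_1$, and $\xi$ at $\alpha=\pi-\alpha_1$.

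Each passage near a site lasts for an interval of $\alpha$ that is bounded below, so \eqref{deng} applies to it. In particular, $\zeta$ and $\bar\xi$ in \eqref{global} are exponentially small. After dividing \eqref{global} by $\Omega^2N_1$, the matching conditions become
\[
\mathcal M_n(\varrho^{(n)},\alpha^{(n)})=o(1),\qquad \varrho^{(n)}=\varrho_{\rm in}+o(1),
\]
with remainders small in $C^1$ with respect to the unknowns and the data. Since $\partial_\alpha\mathcal M_n\neq0$, the implicit function theorem gives a locally unique solution, of class $C^1$ in the data. By \eqref{deng}, the initial value of $\xi$, the final value of $\zeta$ and the total change of $\varrho$ are $o(1)$ in $C^1$. If $n_+=n_-$, this follows directly from \eqref{deng}.

We thus have a link of size $o(1)$ on $[-3,3]^3$ in the coordinates \eqref{coordF}. Passing to \eqref{coord1} at its two ends adds $O(d)+o(1)$. The uniformity follows from the smooth dependence of the system on $\beta_0,k,\mu$, since at most one jump is involved.
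\end{proof}

\section{Homoclinic Orbits and Non-Integrability}\label{sec_chaos}
The following criterion is proved in the appendix. Its statement on entropy relies on \cite{HLT}.

\begin{prop}\label{prop_crit}
There is $\varepsilon_0>0$ with the following property. Let $\Sigma_0,\Sigma_1$ be disjoint open parts of an analytic cross section of \eqref{motion}, with return map $\mathcal P$ and with analytic coordinates in which $R(u,s,r)=(s,u,r)$. Suppose that:
\begin{itemize}
\item for all $a,b\in\{0,1\}$, $\mathcal P$ has a link from $\Sigma_a$ to $\Sigma_b$ of size $\varepsilon\le\varepsilon_0$ on $[-1,1]^3$;
\item if an orbit of the link from $\Sigma_a$ to $\Sigma_b$ ends in $|\bar r|\le1$, its reversal is an orbit of the link from $\Sigma_b$ to $\Sigma_a$.
\end{itemize}
Then the statements (i)--(iii) of Theorem \ref{main} hold.
\end{prop}

We first describe a construction that serves for both parts of Theorem \ref{main}. Suppose that
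\beq\label{betas}
\beta^+\in\mathcal G,\qquad -\beta^-\in\mathcal G,\qquad |\beta^\pm|<\bar c+\kappa .
\eeq
Choose $\alpha_1$ with $(\bar c+\kappa)\cos\alpha_1>|\beta^\pm|$. Suppose also that $k$ is small and that $n_+\ge n_-$ are sites with $|\beta_{n_\pm}-\beta^\pm|\le\pi k$.

For $a\in\{0,1\}$, let $\Sigma_a$ be the section $\alpha=0$ near the site $n_++a$, with the coordinates \eqref{coord0}. We compose three links:
\begin{itemize}
\item the link of Proposition \ref{prop_turn} at the site $n_++a$;
\item the link of Proposition \ref{prop_jump} from the site $n_++a$ to the site $n_-$;
\item the reflected and reversed link of Proposition \ref{prop_turn} at the site $n_-$.
\end{itemize}
The result is a link $\mathcal L_a$ of size $O(\sqrt d)+o(1)$, from $\Sigma_a$ to a section in $\alpha=\pi$ that does not depend on $a$.

The link from $\Sigma_a$ to $\Sigma_b$ is defined as $\mathcal L_a$ followed by the reversal of $\mathcal L_b$. Along its orbits $\alpha$ increases from $0$ to $2\pi$, so it describes the first return to $\alpha\in2\pi\mathbb{Z}$. Reversing one of these orbits gives $\mathcal L_b$ followed by the reversal of $\mathcal L_a$. By the uniqueness of the intermediate point, the second hypothesis of Proposition \ref{prop_crit} holds.

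We now fix $d$ so that the term $O(\sqrt d)$ in the size is less than $\varepsilon_0/2$. It remains to choose the parameters so that the term $o(1)$ is also less than $\varepsilon_0/2$.

\subsection{Weak Spring at the Pivot}
Let the masses and lengths be arbitrary, with $0<\Delta^2<A_{11}M$. Since $\bar c+\kappa>0$, there is a positive $\beta\in\mathcal G$. Then $\beta^\pm=\pm\beta$ satisfy \eqref{betas}.

Given $k_1>0$ and $F$, fix $\eta$ so small that $k=\eta k_1$ and $\mu=\eta f$ are as small as Proposition \ref{prop_turn} requires. The numbers $\beta_n$ are spaced by $2\pi k$, so we can choose sites $n_+>n_-$ with $|\beta_{n_\pm}-\beta^\pm|\le\pi k$. None of these choices depends on $k_2$. As $k_2\to0$, \eqref{scaling} gives $\Omega\to0$ with $k,\mu,n_\pm$ fixed. Propositions \ref{prop_turn} and \ref{prop_jump} therefore apply for all sufficiently small $k_2>0$, and Proposition \ref{prop_crit} gives the first part of Theorem \ref{main}.

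\subsection{Arbitrary Springs}
Let $\bar c<\kappa$. The interval $(\bar c-\kappa,\bar c+\kappa)$ contains $0$, so there is $\beta$ with $\beta\in\mathcal G$ and $-\beta\in\mathcal G$. Then $\beta^+=\beta^-=\beta$ satisfy \eqref{betas}.

Given $k_1,k_2>0$ and $F$, let $\eta\to0$. We take $n_+=n_-=0$ and choose $\varphi_0$, depending on $\eta$, so that $|\beta_0-\beta|\le\pi k$. By \eqref{scaling}, $k$, $\mu$ and $\Omega$ all tend to zero. Only the sites $0$ and $1$ are involved, so the uniform version of Proposition \ref{prop_jump} applies. Hence Proposition \ref{prop_crit} applies for every sufficiently small $\eta$. The energy of the resulting orbits tends to infinity, because $k_2\varphi_2\sim1/\eta$ at $\alpha=0$.

\subsection{An Explicit Threshold}
The number $\kappa$ is an elliptic integral, but it has an elementary lower bound. Put $B_\pi=I+J+2\delta$ and $D=IJ-\delta^2$.

\begin{prop}\label{prop_explicit}
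The inequality $\bar c<\kappa$ holds if
\beq\label{explicit}
\artanh\Big(2\sqrt{\delta/B_\pi}\Big)\ge\frac{\pi\sqrt D}{\sqrt{(J-I)^2+4D}+J-I}.
\eeq
If $I\le J$, there is $\delta_0\in(0,\sqrt{IJ})$ such that \eqref{explicit} holds exactly for $\delta_0\le\delta<\sqrt{IJ}$. In particular, $\bar c<\kappa$ whenever $I\le\delta<\sqrt{IJ}$.
\end{prop}

\begin{proof}
For $0\le\varphi\le2\pi$, \eqref{functions} gives
\beq\label{lower}
\sqrt{2mW}=\frac{2\sin(\varphi/2)}{B}\sqrt{\frac{\delta(IJ-\delta^2\cos^2\varphi)}{B_0}}\ \ge\ \frac{2\sin(\varphi/2)}{B}\sqrt{\frac{\delta D}{B_0}},
\eeq
with strict inequality almost everywhere. The substitution $z=\cos(\varphi/2)$, for which $B=B_\pi-4\delta z^2$, shows that the mean value of the right-hand side is
\[
\kappa_0=\frac2\pi\sqrt{\frac{D}{B_0B_\pi}}\,\artanh\Big(2\sqrt{\delta/B_\pi}\Big).
\]
Since $B_0B_\pi=(J-I)^2+4D$, \eqref{cbar} shows that \eqref{explicit} is equivalent to $\bar c\le\kappa_0$. As $\kappa_0<\kappa$, the first claim follows.

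For $I\le J$, the left-hand side of \eqref{explicit} increases with $\delta$ and the right-hand side does not increase. The inequality fails as $\delta\to0$ and holds as $\delta\to\sqrt{IJ}$. This gives $\delta_0$.

Finally, $I\le\delta<\sqrt{IJ}$ implies $I<J$. At $\delta=I$ we have $D=\delta B_0$, so the right-hand side of \eqref{lower} is $2\delta\sin(\varphi/2)/B$. This is at least $2\delta\sin^2(\varphi/2)/B=c$. Hence $\bar c\le\kappa_0$ at $\delta=I$, and $\delta_0\le I$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Conclusions}\label{sec_concl}
We have proved that the generalized Ziegler pendulum is chaotic and analytically non-integrable in its original autonomous form. For every $\Delta\ne0$, $k_1>0$ and $F$, this holds for all sufficiently small $k_2>0$. When $\bar c<\kappa$, it holds for every $k_2>0$. For $A_{11}\le Ml_2^2$, Proposition \ref{prop_explicit} gives a value of $|\Delta|$ beyond which chaos occurs for all loads and all positive spring constants. This is a rigorous counterpart of the role of $\Delta$ as a control parameter proposed in \cite{Disca2}.

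The spring at the pivot is essential to the mechanism. It makes the angular momentum oscillate, and so it sweeps the Melnikov integral \eqref{Melnikov} through its simple zeros. The hypotheses $k_2>0$ and $\Delta\ne0$ cannot simply be dropped, since for $F=0$ the system is integrable if $k_2=0$ and linear if $\Delta=0$.

Several questions remain. We have no explicit value for $k_2^*$ when $\bar c\ge\kappa$, and we do not know whether it can always be taken infinite. The cases $k_2=0$ and $\Delta=0$ with $F\ne0$ are not treated here; the chaotic orbits that we construct escape to infinity as $k_2\to0$. It would also be interesting to decide whether a single non-constant analytic first integral can exist when $F$, $\Delta$ and $k_2$ are all non-zero.

\begin{appendices}

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Proof of Proposition \ref{prop_crit}}
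The description by itineraries is of the kind used in \cite{HL,HLT}. The argument for (iii) adapts the classical one for horseshoes \cite{Moser} to the presence of a neutral direction.

\medskip\noindent\emph{Step 1: chains.}
Extend the functions $U_{ab},S_{ab},Z_{ab}$ of the four links to $r\in\mathbb{R}$, keeping them constant in $r$ beyond $\pm1$. A \emph{chain} with itinerary $\omega\in\{0,1\}^{\mathbb Z}$ is a sequence $z_j=(u_j,s_j,r_j)$ such that
\beq\label{chain}
(u_j,\ s_{j+1},\ r_{j+1}-r_j)=(U,S,Z)_{\omega_j\omega_{j+1}}(u_{j+1},s_j,r_j).
\eeq
Then $|u_j|,|s_j|\le\varepsilon$. If $|r_j|\le1$ for all $j$, the chain is an orbit of $\mathcal P$, and its reversal $Rz_{-j}$ is again a chain.

For two chains, let $D_j^u,D_j^s,D_j^r$ be the absolute differences of the coordinates, and put $N_j=\max(D^u_{j+1},D^s_j,D^r_j)$. If the two itineraries agree at $j$ and $j+1$, then
\beq\label{cone}
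D_j^u,\quad D^s_{j+1},\quad |D^r_{j+1}-D^r_j|\ \le\ \varepsilon N_j .
\eeq
We say that the difference at $j$ is of \emph{type $u$} if $D_j^u\ge\max(D_j^s,D_j^r)$, and we define \emph{type $s$} in the same way. By \eqref{cone}, type $u$ at $j$ implies $N_j=D^u_{j+1}$ and
\[
D^u_j\le\varepsilon D^u_{j+1},\qquad D^s_{j+1},D^r_{j+1}\le2\varepsilon D^u_{j+1}.
\]
Thus type $u$ propagates forward and grows by the factor $1/\varepsilon$. Likewise, type $s$ propagates backward and grows. As $u_j$ and $s_j$ are bounded, a difference of type $u$ vanishes if the future itineraries agree, and one of type $s$ vanishes if the past itineraries agree.

For every $\omega$ and $r_0$ there is exactly one chain. Indeed, given sequences $(u_j),(s_j)$ in $[-1,1]$, the last equation of \eqref{chain} determines $(r_j)$, and the first two define new sequences. This map is continuous in the product topology, so it has a fixed point by the Schauder--Tychonoff theorem. If two chains have the same $\omega$ and $r_0$, their difference at $0$ is of type $u$ or $s$, so it vanishes. It is then of both types, and it vanishes for all $j$. By uniqueness and compactness, the chain depends continuously on $(\omega,r_0)$.

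\medskip\noindent\emph{Step 2: fixed points.}
For each $r$, the equations $(u,s)=(U_{00},S_{00})(u,s,r)$ have a unique solution, which is $\varepsilon$-Lipschitz in $r$. The corresponding map $\iota:r\mapsto\bar r$ is increasing. For $|r|\le1-\varepsilon$, reversal gives $\iota(\iota(r))=r$. Hence $\iota(r)=r$, and also $u=s$. We obtain a curve of symmetric fixed points $z^*(r)=(e(r),e(r),r)$.

Consider a run of consecutive zeros in the itinerary of a chain, along which $|r_j|\le1-\varepsilon$. Put $\delta_j=\max(|u_j-e(r_j)|,|s_j-e(r_j)|)\le2\varepsilon$. Comparing \eqref{chain} with the fixed point $z^*(r_j)$, we get
\[
|u_j-e(r_j)|,\quad|s_{j+1}-e(r_{j+1})|,\quad|r_{j+1}-r_j|\ \le\ 2\varepsilon\max(\delta_j,\delta_{j+1}).
\]
Therefore $\delta_j\le2\varepsilon\max(\delta_{j-1},\delta_{j+1})$ inside the run. Iterating this inequality and summing the increments of $r_j$, we obtain the following statement.

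\begin{itemize}
\item[(Z)] If a finite or infinite run of zeros contains an index with $|r_j|\le0.8$, then $r_j$ varies by at most $5\varepsilon$ along the run. At all indices at distance at least $n$ from its ends, $z_j$ is within $O((2\varepsilon)^n)$ of one and the same fixed point.
\end{itemize}
Here the bound $|r_j|\le1-\varepsilon$ is kept along the whole run, because the variation of $r_j$ is at most $5\varepsilon$ as long as the bound holds.

\medskip\noindent\emph{Step 3: homoclinic orbits.}
Let $\omega^*$ be the itinerary whose only symbol $1$ is at $j=0$, and let $|r_0|\le0.7$. By (Z), the chain is an orbit of $\mathcal P$, and it converges to fixed points as $j\to\pm\infty$. Its reversal has the same itinerary and the same $r_0$, so the orbit is symmetric. It is thus homoclinic to a single point $z^*(r)$. The value $r=r_0+O(\varepsilon)$ is continuous in $r_0$, so every $|r|\le1/2$ occurs.

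Tangent vectors along an orbit also satisfy \eqref{cone}. Hence $D\mathcal P$ maps the cone of vectors of type $u$ strictly into itself and expands them. At $z^*(r)$, it has an eigenvector inside this cone, with eigenvalue $|\Lambda|\ge1/\varepsilon$. By reversibility $\Lambda^{-1}$ is also an eigenvalue, and the third eigenvalue is $1$. The periodic orbits are therefore of saddle type, and $z^*(r)$ is analytic in $r$ by the implicit function theorem.

Along the homoclinic orbit, the tangent to the strong unstable curve is of type $u$. Vectors tangent to the stable surface of the family remain bounded under forward iteration, so no non-zero one is of type $u$. The curve and the surface are thus transverse, and the other transversality follows by symmetry. This proves (i). Statement (ii) follows from the theorem of \cite{HLT} recalled in the introduction.

\medskip\noindent\emph{Step 4: a set of uniqueness.}
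Let $\mathcal J\subset(-1/2,1/2)$ be an open interval. Let $\mathcal Z\subset\Sigma_0$ be the set of points $z_0$ of the chains such that $\omega_0=0$, $\omega$ contains finitely many symbols $1$, $\sup_j|r_j|<3/4$, and both limits $r_{\pm\infty}$ belong to $\mathcal J$. This set is non-empty and invariant under $R$. We claim that every $z_0\in\mathcal Z$ is approached by points of $\mathcal Z$ along three independent directions.

First, keep $\omega$ and vary $r_0$. By continuity and (Z), the chain varies continuously in the uniform norm, so the new points belong to $\mathcal Z$. Their secants have a limit direction with non-zero $r$-component: on each secant $D_0^r$ is the largest difference, since types $u$ and $s$ are excluded.

Second, keep $r_0$ and insert a symbol $1$ at a large index $n$. By continuity and (Z), the new chains converge to the old one uniformly for $j\le n/2$. For $j\geq n/2$, their $r$-coordinate stays within $O(\varepsilon)$ of the old $r_{+\infty}$. After a shift by $n$, any limit of the new chains has itinerary $\omega^*$, so its two limit values of $r$ are equal by Step 3. By (Z), the new $r_{+\infty}$ then tends to the old one. Hence the new points belong to $\mathcal Z$ for large $n$.

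These points differ from $z_0$, because their itineraries differ. Since $D_0^r=0$, \eqref{cone} gives $D^u_{-1},D^r_{-1}\le\varepsilon N_{-1}$. The difference at $-1$ cannot be a non-zero one of type $s$, so $N_{-1}=D_0^u$ and $D_0^s\le\varepsilon D_0^u$. We obtain a limit direction $(1,O(\varepsilon),0)$. Reversal gives a third direction $(O(\varepsilon),1,0)$, and the claim is proved.

It follows that, if a smooth function vanishes on $\mathcal Z$ near a point, so does its gradient. By induction, all its derivatives vanish there. An analytic function with this property is identically zero near that point.

\medskip\noindent\emph{Step 5: first integrals.}
Let $\Psi_1,\Psi_2$ be analytic first integrals, and put $\psi_i(r)=\Psi_i(z^*(r))$. On $\mathcal Z$ we have $\Psi_i=\psi_i(r_{+\infty})$. If $\psi_1$ is constant, then $\Psi_1$ is constant on $\mathcal Z$, and by Step 4 on an open subset of $\Sigma_0$. Otherwise, choose $\mathcal J$ so that $\psi_1'\ne0$ on it. Then $\Psi_2-\psi_2\circ\psi_1^{-1}\circ\Psi_1$ is analytic near each point of $\mathcal Z$ and vanishes on $\mathcal Z$. By Step 4, it vanishes on an open subset of $\Sigma_0$.

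In both cases the relation extends along the flow, so $d\Psi_1\wedge d\Psi_2=0$ on an open subset of $\mathbb{R}^4$. By analyticity it holds everywhere. This proves (iii). \hfill$\square$

\end{appendices}

\end{document}
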